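\documentclass[twoside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Helfrich Surfaces of Revolution in the Catenoid Regime\\
-- A short proof of existence and convergence --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Willmore energy plus $\varepsilon$ times the area on symmetric
graphs of revolution with clamped ends. For boundary circles which span an
area-minimising catenoid, Deckelnick, Doemeland and Grunau proved that minimisers
exist for all $\varepsilon\ge0$, described their shape above an explicit value of
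$\varepsilon$, and showed convergence to the catenoid as $\varepsilon\to\infty$.
We give a short, self-contained proof of this theorem. It rests on one explicit
competitor, obtained by replacing the slope by its modulus, and on two elementary
inequalities. The same argument shows that the description applies to every
minimiser, and it gives a rate of convergence.
\end{abstract}

\section{Introduction}

For a surface $S\subset\mathbb R^3$ with mean curvature $H$ and a weight
$\varepsilon\ge0$ let
\[
\mathscr H_\varepsilon(S):=\int_S H^2\diff S+\varepsilon\int_S\diff S .
\]
This is the membrane energy of Canham \cite{Canham} and Helfrich \cite{Helfrich}
without spontaneous curvature. It interpolates between the Willmore functional
and, after division by $\varepsilon$, the area. Under Dirichlet conditions,
Willmore surfaces of revolution were constructed in \cite{DADG,DFGS}, and branched
Helfrich immersions in \cite{Eichmann}.

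Here $S$ is generated by rotating the graph of a function from
\[
N_\alpha:=\{u\in H^2(-1,1): u\text{ even},\ u>0\text{ on }[-1,1],\
u(\pm1)=\alpha,\ u'(\pm1)=0\}
\]
about the $x$-axis. With $K$ the Gauss curvature, the associated Dirichlet problem is
\begin{equation}\label{eq:bvp}
\left\{\begin{aligned}
&\Delta_SH+2H(H^2-K)-2\varepsilon H=0\quad\text{in }(-1,1),\\
&u(\pm1)=\alpha,\qquad u'(\pm1)=0 .
\end{aligned}\right.
\end{equation}
If $\alpha\ge\alpha_m\approx1.895$, then a catenary
$v_\alpha(x)=c_\alpha\cosh(x/c_\alpha)$ minimises the area for these boundary
circles. Extending work of Scholtes \cite{Scholtes}, Deckelnick, Doemeland and
Grunau \cite[Theorem~7, Corollaries~2 and~3]{DDG} proved the following in this
regime. For each $\varepsilon\ge0$ there is a smooth minimiser of
$\mathscr H_\varepsilon$ in $N_\alpha$, and it solves \eqref{eq:bvp}. For
$\varepsilon\ge1/(4c_\alpha^2)$ there is one which satisfies $0<u'<v_\alpha'$ on
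$(0,1)$ and a conservation law. These minimisers tend to $v_\alpha$ in $W^{1,p}$,
$1\le p<\infty$, as $\varepsilon\to\infty$. Our purpose is a simpler proof of all
of these statements, including the endpoint $\alpha=\alpha_m$; see
Theorems~\ref{thm:existence} and~\ref{thm:shape} and Corollary~\ref{cor:limit}.

The proof in \cite{DDG}, the only one known to us, starts from profiles with
finitely many critical points. A catenary is lowered onto such a profile and glued
in, and the decreasing arcs are then replaced by cylinders one after another. The
first step relies on the solution of the parametric least area problem for
surfaces of revolution \cite[Chapter~8, Section~4.3]{GH}. Strict monotonicity is
derived from the conservation law. The singular limit requires a compactness
argument, regularity and classification of the limit, and a comparison of the
areas of the two catenoids.

Let us describe what takes the place of these steps. Section~\ref{sec:background}
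contains lower bounds for the bending energy and the area on an interval
$(0,\ell)$. The point is that they compare a profile with a catenary whose data at
$\ell$ need not match: the profile may end higher, and its slope may have the
opposite sign. In Section~\ref{sec:existence} this freedom allows us to replace
$u'$ by $|u'|$ at the outset, for an arbitrary $u\in N_\alpha$. We follow the new
curve inwards from the boundary and close it up where its tangent catenary is
centred. Both slope bounds result at once, with no approximation or iteration. In
Section~\ref{sec:shape} we integrate the Euler--Lagrange equation once and read off
both smoothness and strict monotonicity. Convergence follows from the remainder
term in the area bound, with no compactness argument. Section~\ref{sec:summary}
lists what remains open, and Appendix~\ref{sec:appendix} translates the
Euler--Lagrange equation into geometric terms. No result of the cited papers is
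used in the proofs.

Several ideas are taken from earlier work. Inserting a tangent catenary is the idea
of \cite[Lemma~2]{DDG}; see \cite{DFGS} for related constructions. The monotonicity
of the integrand with respect to the height is used in \cite[Lemma~3]{DDG}, which
builds on \cite[Lemma~4.8]{Scholtes}. Our slope bound for small $\varepsilon$ is a
cruder form of \cite[Lemma~1]{DDG}. The minimality of the catenoid is classical;
another proof for graphs is given in \cite{BLLM}. The pointwise inequality from
which we derive it is the classical calibration by translates of a catenary, and
\cite{Balder} treats the brachistochrone in a similarly elementary spirit.

\section{Geometric background and two lower bounds}\label{sec:background}

For a positive profile $u$ put $q:=\sqrt{1+u'^2}$. The principal curvatures are
\[
\kappa_1=\frac1{uq},\qquad
\kappa_2=-\frac{u''}{q^3}=-\Bigl(\frac{u'}q\Bigr)',
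\]
and $H=\frac12(\kappa_1+\kappa_2)$, $K=\kappa_1\kappa_2$. For an interval $I$ we write
\[
A_I(u):=\int_Iuq\diff x,\qquad
B_I(u):=\int_I(\kappa_1^2+\kappa_2^2)\,uq\diff x,\qquad
E_I:=B_I+4\varepsilon A_I,
\]
and we omit the index if $I=(0,1)$. For $u\in N_\alpha$ the function
$\kappa_1\kappa_2\,uq=\kappa_2$ has integral zero over $(0,1)$. Therefore
\[
\mathscr H_\varepsilon(u)=4\pi\int_0^1(H^2+\varepsilon)\,uq\diff x=\pi E(u),
\]
and we may work with $E$. Its integrand and the partial derivatives of the latter are
\begin{gather}
L(u,u',u'')=\frac1{uq}+4\varepsilon uq+\frac{u\,u''^2}{q^5},\label{eq:L}\\
L_u=q(4\varepsilon-\kappa_1^2+\kappa_2^2),\qquad
L_{u'}=\frac{uu'}q(4\varepsilon-\kappa_1^2-5\kappa_2^2),\qquad
L_{u''}=\frac{2uu''}{q^5}.\label{eq:DL}
\end{gather}

The centred catenaries are $w_b(x):=b\cosh(x/b)$, $b>0$. They satisfy
$\kappa_1=-\kappa_2>0$. The function $s\mapsto1+e^{-2s}-2s$ is strictly
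decreasing, positive at $0$ and negative at $\frac23$. We denote its zero by
$1/c_m$, so that $c_m>\frac32$, and set $\alpha_m:=c_m\cosh(1/c_m)$.

\emph{From now on we fix $\alpha\ge\alpha_m$.} As $b\mapsto b\cosh(1/b)$ is
strictly increasing on $[1,\infty)$, there is exactly one $c=c_\alpha\ge c_m$ with
$w_c(1)=\alpha$. We put
\[
v=v_\alpha:=w_c,\qquad \hat\varepsilon_\alpha:=\frac1{4c^2}.
\]
These are the quantities used in \cite{DDG}. From $c>\frac32$ we obtain
\begin{equation}\label{eq:v}
\alpha>\tfrac32,\qquad 0\le v'<1\quad\text{and}\quad
0<v''\le\frac{\alpha}{c^2}<1\quad\text{on }[0,1].
\end{equation}
Since $\kappa_1\le1/u$, formula \eqref{eq:DL} shows that, whatever the values of
$u'$ and $u''$,
\begin{equation}\label{eq:mono}
L_u>0\qquad\text{if }u>c\text{ and }\varepsilon\ge\hat\varepsilon_\alpha .
\end{equation}

\begin{lemma}\label{lem:bending}
Let $I=(x_1,x_2)$ and let $u\in H^2(I)$ be positive on $\bar I$. Then
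\[
B_I(u)\ge2\,\biggl|\Bigl[\frac{u'}q\Bigr]_{x_1}^{x_2}\biggr|,
\]
with equality for $u=w_b$.
\end{lemma}

\begin{proof}
Integrate $(\kappa_1^2+\kappa_2^2)uq\ge2\kappa_1|\kappa_2|\,uq=2|(u'/q)'|$. For
$w_b$ this is an equality, and $(u'/q)'$ has constant sign.
\end{proof}

\begin{lemma}\label{lem:area}
Let $b\ge c_m$, $0<\ell\le1$ and $\beta:=w_b(\ell)$. Let $u\in C^1([0,\ell])$ be
positive with $u(\ell)\ge\beta$, and put $m:=\min\{\beta,\min_{[0,\ell]}u\}$. Then
\[
A_{(0,\ell)}(u)\ge A_{(0,\ell)}(w_b)+\tfrac14\bigl(\max\{m-b,0\}\bigr)^2 .
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in $\mathbb R^2$ gives
$uq\ge m+\sqrt{u^2-m^2}\,|u'|$. Since $u$ takes every value in $(m,\beta)$, we obtain
\[
A_{(0,\ell)}(u)\ge G(m),\qquad\text{where}\quad
G(\mu):=\mu\ell+\int_\mu^\beta\sqrt{t^2-\mu^2}\diff t,\quad\mu\in[0,\beta].
\]
For $u=w_b$ both steps are equalities, so $A_{(0,\ell)}(w_b)=G(b)$. For
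$0<\mu<\beta$ and $\sigma:=\arcosh(\beta/\mu)$ we have
\begin{equation}\label{eq:G}
G'(\mu)=\ell-\mu\sigma,\qquad G''(\mu)=\coth\sigma-\sigma .
\end{equation}
Thus $G''$ increases with $\mu$, so $G'$ is convex. Moreover $G'(b)=0$.

On $[b,\beta)$ we have $\sigma\le\ell/b<\frac23$ and hence
$G''\ge\frac1\sigma-\sigma>\frac12$. This proves the claim if $m\ge b$.

Now let $m<b$. By convexity, once $G'$ is nonpositive it remains so up to $b$.
Hence $G(m)\ge\min\{G(0),G(b)\}$. With $s:=\ell/b\le1/c_m$ we find
\[
G(0)-G(b)=\frac{b^2}2\cosh^2s-\frac{b^2}2\bigl(s+\sinh s\cosh s\bigr)
=\frac{b^2}4\bigl(1+e^{-2s}-2s\bigr)\ge0,
\]
and so $G(m)\ge G(b)$.
\end{proof}

\section{Existence of minimisers via reflection of the slope}\label{sec:existence}

\begin{lemma}\label{lem:competitor}
Let $\varepsilon\ge\hat\varepsilon_\alpha$. For every $u\in N_\alpha$ there is
$u_*\in N_\alpha$ such that
\[
0\le u_*'<v'\quad\text{on }(0,1]\qquad\text{and}\qquad E(u_*)\le E(u).
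\]
If the two energies are equal, then $u_*=u$ near $x=1$.
\end{lemma}

\begin{proof}
Define
\[
y(x):=\alpha-\int_x^1|u'(t)|\diff t,\qquad x\in[0,1].
\]
Then $y\in H^2(0,1)$, $y\le u$, $y'=|u'|$, and $|y''|=|u''|$ almost everywhere. In
particular $q$ is the same for $y$ and $u$. Since $y'(0)=v'(0)$ and $y'(1)<v'(1)$,
there is a last point $x_0\in[0,1)$ at which $y'=v'$. As $y(1)=v(1)$, we have
\begin{equation}\label{eq:outer}
y'<v'\quad\text{on }(x_0,1],\qquad y>v\ge c\quad\text{on }[x_0,1).
\end{equation}
The values of $y$ to the left of $x_0$, which may be negative, will not be used.

If $x_0=0$, put $\ell:=0$ and $u_*:=y$. Otherwise consider on $[x_0,1]$ the
continuous function
\[
\xi(x):=x-\frac{y(x)}{q(x)}\arsinh y'(x),
\]
which locates the neck of the catenary tangent to $y$ at $x$. Since $\xi(1)=1$ and
$\xi(x_0)=x_0\bigl(1-y(x_0)/v(x_0)\bigr)<0$, it has a zero $\ell\in(x_0,1)$. With
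$b:=y(\ell)/q(\ell)$ this means that
\[
y'(\ell)=\sinh(\ell/b)=w_b'(\ell),\qquad y(\ell)=b\cosh(\ell/b)=w_b(\ell),
\]
and $y'(\ell)<v'(\ell)$ forces $b>c$. Put $u_*:=w_b$ on $[0,\ell]$ and $u_*:=y$ on
$[\ell,1]$. In both cases the even extension of $u_*$ lies in $N_\alpha$ and has
the stated slope bounds.

On $(\ell,1)$ we have $c<y\le u$, and $L$ depends on the derivatives only through
their squares. So \eqref{eq:mono} gives $E_{(\ell,1)}(y)\le E_{(\ell,1)}(u)$, with
equality only if $y=u$ on $[\ell,1]$. If $\ell>0$, then
$B_{(0,\ell)}(w_b)\le B_{(0,\ell)}(u)$ by Lemma~\ref{lem:bending}, because
$u'(0)=0$ and $|u'(\ell)|=w_b'(\ell)$. Likewise
$A_{(0,\ell)}(w_b)\le A_{(0,\ell)}(u)$ by Lemma~\ref{lem:area}, because
$u(\ell)\ge w_b(\ell)$. Adding these inequalities completes the proof.
\end{proof}

\begin{theorem}\label{thm:existence}
For $\alpha\ge\alpha_m$ and every $\varepsilon\ge0$, the functional
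$\mathscr H_\varepsilon$ has a minimiser in $N_\alpha$.
\end{theorem}

\begin{proof}
We claim that there is a minimising sequence $(u_k)$ with $|u_k'|\le1$. For
$\varepsilon\ge\hat\varepsilon_\alpha$ this follows from Lemma~\ref{lem:competitor}
and \eqref{eq:v}. For $\varepsilon<\hat\varepsilon_\alpha$ the cylinder
$u\equiv\alpha$ has energy $E=1/\alpha+4\varepsilon\alpha<2$ by \eqref{eq:v}. If
$u\in N_\alpha$ and $E(u)<2$, then Lemma~\ref{lem:bending} on $(0,x)$ and $(x,1)$
gives $4|u'(x)|/q(x)\le B(u)<2$, whence $|u'(x)|<1$. The claim follows.

Consequently $\frac12<u_k\le\alpha+1$, and the last term in \eqref{eq:L} bounds
$(u_k)$ in $H^2(-1,1)$. A subsequence converges weakly in $H^2$ and strongly in
$C^1$ to some $u\in N_\alpha$. The first two terms in \eqref{eq:L} converge
uniformly, and $u_k^{1/2}q_k^{-5/2}u_k''\rightharpoonup u^{1/2}q^{-5/2}u''$ in
$L^2$. Hence $E(u)\le\liminf_kE(u_k)$.
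\end{proof}

\section{Shape of minimisers and the singular limit}\label{sec:shape}

We begin with the classical integration device of du Bois-Reymond.

\begin{lemma}\label{lem:EL}
Let $\varepsilon\ge0$ and $u\in N_\alpha$, and suppose that the first variation of
$\mathscr H_\varepsilon$ at $u$ vanishes for all even $\varphi\in C_c^\infty(-1,1)$.
Then $u\in C^\infty([-1,1])$ and
\begin{equation}\label{eq:EL}
L_{u'}-(L_{u''})'=P,\qquad\text{where}\quad P(x):=\int_0^xL_u\diff t .
\end{equation}
\end{lemma}

\begin{proof}
Along $u$ the three functions in \eqref{eq:DL} are integrable, $L_u$ and $L_{u''}$
are even, and $L_{u'}$ is odd. Thus
\[
\int_{-1}^1\bigl(L_u\varphi+L_{u'}\varphi'+L_{u''}\varphi''\bigr)\diff x=0
\]
holds for even test functions by assumption, and for odd ones by parity. So the
distribution $L_{u'}-(L_{u''})'-P$ is constant. Being odd, it vanishes.

It follows that $L_{u''}=2uu''/q^5$ is a primitive of $L_{u'}-P\in L^1(-1,1)$,
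whence $u\in C^2([-1,1])$. If $u\in C^j([-1,1])$ with $j\ge2$, then
$L_{u'}-P\in C^{j-2}([-1,1])$, and so $u''=q^5L_{u''}/(2u)\in C^{j-1}([-1,1])$.
Induction gives smoothness.
\end{proof}

\begin{theorem}\label{thm:shape}
Let $\alpha\ge\alpha_m$, $\varepsilon\ge0$, and let $u$ be any minimiser of
$\mathscr H_\varepsilon$ in $N_\alpha$. Then $u\in C^\infty([-1,1])$, $u$ solves
\eqref{eq:bvp}, and
\begin{equation}\label{eq:M}
M[u]:=\frac{uu'H'}{q^2}+\frac{uH^2}q-\frac H{q^2}-\varepsilon\frac uq
\end{equation}
is constant on $[-1,1]$. If $\varepsilon\ge\hat\varepsilon_\alpha$, then moreover
\begin{equation}\label{eq:shape}
0<u'<v_\alpha'\quad\text{on }(0,1),\qquad v_\alpha<u<\alpha\quad\text{on }(-1,1).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:EL}, $u$ is smooth and satisfies \eqref{eq:EL}. The derivative of
\eqref{eq:EL} is the differential equation in \eqref{eq:bvp}, and
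$-4M[u]=L-u''L_{u''}-u'P$; see Lemma~\ref{lem:identities} in the appendix. By the
chain rule, the last expression has derivative
$u''\bigl(L_{u'}-(L_{u''})'-P\bigr)=0$.

Let $\varepsilon\ge\hat\varepsilon_\alpha$. The function $u_*$ from
Lemma~\ref{lem:competitor} is also a minimiser, and it agrees with $u$ near $1$.
Both solve the fourth order equation in \eqref{eq:bvp}, whose leading coefficient
$-1/(2q^5)$ does not vanish. Uniqueness for the initial value problem yields
$u=u_*$. Hence $0\le u'<v'$ on $(0,1]$, and therefore $u>v\ge c$ on $(-1,1)$. By
\eqref{eq:mono} we have $P>0$ on $(0,1]$.

A zero $x\in(0,1)$ of $u'$ would be a minimum point of $u'$, so that $u''(x)=0$ and
$u'''(x)\ge0$. Then \eqref{eq:DL} and \eqref{eq:EL} would give
$P(x)=-2u(x)u'''(x)\le0$. Thus $u'>0$ on $(0,1)$, and $u<\alpha$ on $(-1,1)$ follows.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $\alpha\ge\alpha_m$. There is $C=C(\alpha)$ such that, for $\varepsilon\ge1$
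and $1\le p<\infty$, every minimiser $u_\varepsilon$ of $\mathscr H_\varepsilon$ in
$N_\alpha$ satisfies
\[
\int_0^1|u_\varepsilon'-v_\alpha'|^p\diff x
\le\max_{[-1,1]}|u_\varepsilon-v_\alpha|\le C\varepsilon^{-1/4}.
\]
In particular $u_\varepsilon\to v_\alpha$ uniformly and in $W^{1,p}(-1,1)$ as
$\varepsilon\to\infty$.
\end{corollary}

\begin{proof}
Put $\delta:=\varepsilon^{-1/2}$ and let $z\in N_\alpha$ be given by
$z'(x)=\min\{v'(x),(1-x)/\delta\}$ on $[0,1]$. By \eqref{eq:v} we have $z'=v'$ on
$[0,1-\delta]$, $|z''|\le1/\delta$ on $(1-\delta,1)$, and $0\le z'\le v'<1$,
$v\le z\le v+\delta$ on $[0,1]$. Hence $A(z)\le A(v)+\sqrt2\,\delta$ and
$B(z)\le C/\delta$, so that
\[
A(u_\varepsilon)\le\frac{E(u_\varepsilon)}{4\varepsilon}
\le\frac{E(z)}{4\varepsilon}\le A(v)+C\varepsilon^{-1/2}.
\]
Since $\hat\varepsilon_\alpha<1$, \eqref{eq:shape} applies and gives
$\min u_\varepsilon=u_\varepsilon(0)\in(c,\alpha)$. Lemma~\ref{lem:area} with
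$\ell=1$ and $b=c$ now yields $u_\varepsilon(0)-c\le C\varepsilon^{-1/4}$. Finally,
$0\le v'-u_\varepsilon'\le1$ on $[0,1]$ implies
\[
\int_0^1|u_\varepsilon'-v'|^p\diff x\le\int_0^1(v'-u_\varepsilon')\diff x
=u_\varepsilon(0)-c=\max_{[-1,1]}|u_\varepsilon-v|.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:below}
The method also produces solutions of \eqref{eq:bvp} when a catenoid exists but
does not minimise the area. Let $\alpha_0\approx1.509$ be the minimum of the convex
function $b\mapsto w_b(1)$. Let $\alpha_0\le\alpha<\alpha_m$, let $c$ be the largest
root of $w_c(1)=\alpha$, put $v=v_\alpha:=w_c$, and assume $\varepsilon\ge1/(4c^2)$.
We minimise in $\{u\in N_\alpha:u\ge c\}$.

For such $u$, the proof of Lemma~\ref{lem:competitor} needs $G(m)\ge G(b)$ only for
$m\ge c$ and $b>c$. By \eqref{eq:G}, $G'(\mu)$ has the sign of
$w_\mu(\ell)-w_b(\ell)$, and for $\mu\ge c$ this is the sign of $\mu-b$. So
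Lemma~\ref{lem:competitor} holds in this class. It gives a minimising sequence with
$c\le u_k\le\alpha$ and $|u_k'|\le v'(1)$, and hence a minimiser $u$ as in
Theorem~\ref{thm:existence}. The minimiser $u_*$ lies strictly above $c$, so
Lemma~\ref{lem:EL} applies to it. As in Theorem~\ref{thm:shape}, $u_*$ is a smooth
solution of \eqref{eq:bvp} which satisfies \eqref{eq:shape}. We do not claim that it
minimises in all of $N_\alpha$.
\end{remark}

\section{Summary \& outlook}\label{sec:summary}

Theorems~\ref{thm:existence} and~\ref{thm:shape} and Corollary~\ref{cor:limit}
contain \cite[Theorem~7, Corollaries~2 and~3]{DDG}, with the same thresholds
$\alpha_m$ and $\hat\varepsilon_\alpha$. Each threshold corresponds to one
inequality: $\alpha_m$ to $G(0)\ge G(b)$, which compares the catenoid with two
discs, and $\hat\varepsilon_\alpha$ to \eqref{eq:mono}. We have not addressed the
results of \cite{DDG} on perturbations of cylinders, or on small weights when
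$\alpha<\alpha_m$. The following questions are not answered here; the first two
were raised in \cite{DDG}.
\begin{enumerate}
\item For $\alpha<\alpha_m$, is the infimum in $N_\alpha$ attained for every weight?
\item Is the minimiser unique for $\alpha\ge\alpha_m$?
\item What is the best exponent in Corollary~\ref{cor:limit}?
\end{enumerate}

\appendix

\section{Geometric form of the Euler--Lagrange equation}\label{sec:appendix}

The following identities express the well-known first variation formula and the
conservation law of \cite[Lemma~4]{DDG}. We verify them for completeness.

\begin{lemma}\label{lem:identities}
Let $u\in C^4([-1,1])$ be positive and put $Q:=L_{u'}-(L_{u''})'$. Then
\begin{align*}
L-u''L_{u''}-u'Q&=-4M[u],\\
Q'-L_u&=4u\bigl(\Delta_SH+2H(H^2-K)-2\varepsilon H\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $D:=\kappa_1^2-\kappa_2^2=2H(\kappa_1-\kappa_2)=4H(\kappa_1-H)$. We use
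\[
\Bigl(\frac1q\Bigr)'=u'\kappa_2,\qquad
\kappa_1'=-\frac{u'}u(\kappa_1-\kappa_2),\qquad
\Delta_SH=\frac1{uq}\Bigl(\frac{uH'}q\Bigr)'.
\]
Differentiating $L_{u''}=-2u\kappa_2/q^2$ and inserting $\kappa_2'=2H'-\kappa_1'$ gives
\[
(L_{u''})'=-\frac{4uH'}{q^2}-\frac{uu'}q(2\kappa_1^2+4\kappa_2^2),
\qquad\text{so}\qquad
Q=\frac{4uH'}{q^2}+\frac{uu'}q(4\varepsilon+D).
\]
As $L-u''L_{u''}=uq(4\varepsilon+D)$, we obtain
\[
L-u''L_{u''}-u'Q=\frac uq(4\varepsilon+D)-\frac{4uu'H'}{q^2}=-4M[u].
\]
Next, $D'=-4\kappa_2H'-2u'D/u$, and therefore
\[
Q'=4u\Delta_SH+\Bigl(\frac{u'^2}q-u\kappa_2\Bigr)(4\varepsilon+D)-\frac{2u'^2}qD .
\]
We subtract $L_u=q(4\varepsilon-D)$ and use $q-u'^2/q=u\kappa_1$ to find
\[
Q'-L_u=4u\Delta_SH-8\varepsilon uH+uD(\kappa_1-\kappa_2).
\]
Since $D(\kappa_1-\kappa_2)=8H(H^2-K)$, this is the second identity.
\end{proof}

\end{document}
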